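\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,fullpage}
\def\x{\mathbf x}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pat}[2]{\mathsf{#1}|\mathsf{#2}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ran}{Ran}
\numberwithin{equation}{section}

\begin{document}
\title{Classification of linear stability at pitchfork bifurcations of solitary waves in generalized nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All possible patterns of linear stability are determined for pitchfork bifurcations of real solitary waves in nonlinear Schr\"odinger equations with general nonlinearities and potentials. An exact finite-dimensional equation is first derived for the eigenvalues that leave the origin. It holds at any bifurcation off the essential spectrum, whatever the kernels, Jordan chains and power slopes. At a pitchfork, stability can be assigned to the branches in twelve ways, of which the existing nondegenerate theory allows four. It is proved that exactly eleven occur in one dimension. In particular, the smooth branch can be stable on both sides or unstable on both sides, and the two bifurcated branches can have opposite stability. The twelfth pattern, in which every branch is stable, is impossible in any dimension if the operator associated with phase perturbations has a simple kernel. It does occur in two dimensions when that kernel is double. The rule that decides the stability of positive waves from their power diagram is also extended to sign-indefinite waves in the semi-infinite gap.
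\end{abstract}

\section{Introduction}

At a pitchfork bifurcation of solitary waves, four half-branches meet: the two halves of a smooth branch, and two new branches lying on one side of the bifurcation point. Which of them are stable decides which waves can be observed in an optical waveguide or a Bose--Einstein condensate. For nonlinear Schr\"odinger (NLS) equations this question was first analyzed for symmetry breaking in double-well potentials \cite{JW,KKSW,Sac}. In \cite{KKP}, Kirr, Kevrekidis and Pelinovsky treated positive waves on the line with focusing power nonlinearities, and found that the asymmetric waves may be stable or unstable. In \cite{PP}, Pelinovsky and Phan justified a normal form for this bifurcation. General nonlinearities, potentials and dimensions were considered by Yang, who gave conditions for a pitchfork in \cite{Yc} and analyzed its linear stability in \cite{Y}.

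The analysis of \cite{Y} needs four assumptions besides the pitchfork conditions. The operator $L_0$ defined below must have a simple kernel, a Krein-type quantity must be nonzero, and so must the power slopes of the smooth and bifurcated branches. A single pair of eigenvalues then leaves the origin, the smooth branch switches stability, and the two new branches have the same stability. Four patterns result. For the one with three coexisting stable waves, we know of no earlier example.

Later work has addressed transcritical bifurcations \cite{Yt}, global branches of ground states \cite{KN}, line solitons \cite{Yam,KST} and coupled systems \cite{HP}. Bifurcated branches of opposite stability have been reported for complex, nonconservative potentials \cite{Ypt}. On the spectral side, a vanishing power slope on a single branch was studied in \cite{CoP}, and the splitting of Jordan blocks in \cite{VP}. Index theorems count potentially unstable eigenvalues \cite{Gr,Jo,ChP,CCLM}, and the Krein matrix reduces their location to a finite-dimensional problem \cite{KPS}. An index count, however, does not distinguish imaginary eigenvalues of negative energy from unstable complex ones, and these tools do not say which patterns an NLS equation can produce.

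In this paper we remove all four assumptions. We express the small eigenvalues near an arbitrary bifurcation through the Hessian of a reduced action (Theorem 2), and calculate them at a pitchfork (Theorem 3). We then find all the stability patterns (Theorem 4). Finally we extend the power-diagram rule of \cite{Y} to sign-indefinite waves (Theorem 5).

These results go beyond the earlier ones in three respects. First, an exact equation replaces the perturbation series, and it covers multiple kernels and Jordan chains of any length. Second, we identify the one law that survives in the degenerate cases: if $L_0$ has a simple kernel, some branch is unstable. Third, we prove that nothing more can be said, by constructing an equation for each remaining pattern and an all-stable pitchfork with a double kernel. Only linear stability is considered.

\section{Preliminaries}

We study the generalized NLS (GNLS) equation
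\begin{equation}\label{e:U}
iU_t+\nabla^2U+F(|U|^2,\x)U=0,\qquad \x\in\mathbb R^N .
\end{equation}
The real function $F(\rho,\x)$ is smooth in $\rho$, and each $\partial_\rho^kF$ is continuous and bounded on sets where $\rho$ is bounded. Put $G(u,\x)=F(u^2,\x)u$. A solitary wave $U=e^{i\mu t}u(\x)$ is given by a real nonzero solution of
\[
\nabla^2u-\mu u+G(u,\x)=0,\qquad u\in X=\{u:\ u,\nabla^2u\in L^2\cap L^\infty\}.
\]
Its power is $P=\ip uu$. We use the operators
\[
A=-L_1=-\nabla^2+\mu-G_u(u,\x),\qquad B=-L_0=-\nabla^2+\mu-F(u^2,\x),
\]
where $L_0,L_1$ are those of \cite{Y}. Note that $Bu=0$. Perturbations proportional to $e^{\lambda t}$ satisfy
\begin{equation}\label{e:eig}
Av=\omega w,\qquad Bw=\omega v,\qquad \omega=i\lambda .
\end{equation}
The wave is \emph{stable} if no eigenvalue $\lambda$ has positive real part. Equivalently, $z=\omega^2=-\lambda^2$ lies in $[0,\infty)$ for every eigenvalue.

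Fix a solitary wave $(u_0,\mu_0)$, with operators $A_0,B_0$. We assume throughout that \emph{zero is not in the essential spectrum of $B_0$}. The same then holds for $A_0$, because
\[
W=A_0-B_0=-2u_0^2F_\rho(u_0^2,\x)
\]
is bounded and tends to zero at infinity. Set
\[
p=\dim\ker A_0,\qquad q=\dim\ker B_0-1,\qquad s=\mu-\mu_0,\qquad G_k=\partial_u^kG(u_0,\x).
\]
In one dimension $q=0$. Inverses of $A_0$ and $B_0$ are taken on the orthogonal complements of their kernels, and $n(\cdot)$ is the number of negative eigenvalues.

Solitary waves are the critical points in $u$ of the action
\[
I(u,\mu)=\int\Big(\tfrac12|\nabla u|^2+\tfrac12\mu u^2-\int_0^uG(u',\x)\,du'\Big)d\x .
\]
Let $\psi_1,\dots,\psi_p$ be a real orthonormal basis of $\ker A_0$, and let $Q$ project onto its orthogonal complement. The gradient $I_u$ is a smooth map from $X\times\mathbb R$ to $L^2\cap L^\infty$. By elliptic regularity, $A_0$ maps $QX$ isomorphically onto $Q(L^2\cap L^\infty)$. The implicit function theorem therefore gives a unique smooth $u(a,s)$ near $u_0$, for small $(a,s)\in\mathbb R^p\times\mathbb R$, such that
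\begin{equation}\label{e:LS}
\ip{\psi_i}{u-u_0}=a_i,\qquad QI_u(u,\mu_0+s)=0 .
\end{equation}
The \emph{reduced action} is $\Lambda(a,s)=I(u(a,s),\mu_0+s)$. Since $\Lambda_{a_i}=\ip{\psi_i}{I_u}$, the nearby solitary waves and their powers are given by
\begin{equation}\label{e:red}
\Lambda_a=0,\qquad P=2\Lambda_s .
\end{equation}
We write $O_k$ for a smooth function of $(a,s)$ vanishing to order $k$ at the origin.

Following \cite{Yc,Y}, we call $(u_0,\mu_0)$ a \emph{pitchfork point} if $p=1$ and, with $\psi=\psi_1$ and $\phi=-A_0^{-1}u_0$,
\begin{gather*}
\ip{u_0}\psi=0,\qquad \int G_2\psi^3=0,\qquad R\equiv1-\int G_2\phi\psi^2\ne0,\\
S\equiv\int G_3\psi^4+3\ip{G_2\psi^2}{A_0^{-1}(G_2\psi^2)}\ne0 .
\end{gather*}
The following result is that of \cite{Yc}, in the form we need.

\medskip\noindent\textbf{Theorem 1} \ Near a pitchfork point the solitary waves form two smooth curves. On the smooth branch $u^0$, parameterized by $s$,
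\begin{equation}\label{e:sm}
\Lambda_{aa}=Rs+O(s^2).
\end{equation}
On the bifurcated curve, parameterized by $a$, whose halves $\pm a>0$ are the branches $u^\pm$,
\begin{equation}\label{e:bi}
s=\frac S{6R}a^2+O(a^3),\qquad \Lambda_{aa}=-2Rs+O(a^3).
\end{equation}
At the bifurcation point the slopes $P'(\mu)$ of these curves are
\begin{equation}\label{e:slopes}
P_0'=2\ip{u_0}\phi=2\Lambda_{ss}(0,0),\qquad P_\pm'=P_0'+6R^2/S .
\end{equation}

Indeed, (\ref{e:LS}) gives $u=u_0+a\psi+s\phi+O_2$ and $u_{aa}(0,0)=A_0^{-1}(G_2\psi^2)$. Hence $\Lambda_a=s(Ra+cs)+O_3$ for some constant $c$, and $\Lambda_a(a,0)=-Sa^3/6+O(a^4)$. The Morse lemma applied to $\Lambda_a$ yields the two curves, and Taylor expansion along them yields (\ref{e:sm})--(\ref{e:slopes}).

\section{Main results}

For small $(a,s)$, evaluate $A$ and $B$ at $(u(a,s),\mu_0+s)$. Let $\Pi$ be the spectral projection of $B$ for its $q+1$ eigenvalues near zero, and set
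\[
K=B^{-1}(1-\Pi),\qquad Z=\{y\in\Ran\Pi:\ y\perp u\}.
\]
Here $K=0$ on $\Ran\Pi$, and $K_0$ denotes the value of $K$ at the origin. Let $b$ be the $q\times q$ matrix of the form of $B$ on $Z$ in a smooth real orthonormal basis, with $\det b=1$ if $q=0$. Let $H$ be the Hessian of $\Lambda$ in \emph{all} $p+1$ variables $(a,s)$. With $\partial_i$ denoting derivatives in these variables, define for small $z$
\begin{equation}\label{e:M}
M_{ij}(z)=\ip{\partial_iu}{K\partial_ju}+z\ip{QK\partial_iu}{[Q(A-zK)Q]^{-1}QK\partial_ju}.
\end{equation}
Our first result makes no assumption on $p$, $q$ or the type of bifurcation.

\medskip\noindent\textbf{Theorem 2} \ At $(u_0,\mu_0)$ the zero eigenvalue of (\ref{e:eig}) has finite, even algebraic multiplicity $2m+2$. There are $\varrho>0$ and a smooth function $E(z;a,s)$, analytic in $|z|<\varrho$ and real for real $z$, which has exactly $m$ zeros $z_1,\dots,z_m$ in this disc for small $(a,s)$. These tend to zero with $(a,s)$ and have the following properties.
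\begin{enumerate}
\item[(a)] For each nearby solitary wave, the eigenvalues with $|\lambda|^2<\varrho$, counted with multiplicity, are $0,0,\pm\sqrt{-z_1},\dots,\pm\sqrt{-z_m}$. If $q=0$, then
\begin{equation}\label{e:E}
E(z)=\det[H-zM(z)].
\end{equation}
\item[(b)] There is a smooth nonvanishing real function $C(a,s)$, with $C(0,0)$ depending only on $u_0,A_0,B_0$, such that
\begin{equation}\label{e:prod}
z_1\cdots z_m=C\det H\,\det b .
\end{equation}
At solitary waves where $\Lambda_{aa}$ is invertible, $\det H=\frac12P'(\mu)\det\Lambda_{aa}$.
\item[(c)] Suppose a smooth curve of solitary waves passes through $(u_0,\mu_0)$ at the parameter value $\tau=0$. If stable waves accumulate at $\tau=0$ from both sides, then $\det H\det b=O(\tau^{2m})$ along the curve.
\end{enumerate}

\noindent\textbf{Remark 1} \ The reduction is of the same kind as the Krein matrix \cite{KPS}. What matters here is that it is built on the Hessian of $\Lambda$, which ties the eigenvalues of different branches together. For $p=0$ this Hessian is the slope $P'/2$ of \cite{GSS}. For $p=1$ we may use $a-cs$ as a coordinate in place of $a$. This replaces $\phi$ by $\phi+c\psi$ and acts on $H$ and $M$ by a congruence of determinant one. It leaves $E$, $R$, $S$ and (\ref{e:red}) unchanged.

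\medskip
Now consider a pitchfork point with $q=0$, and put $\kappa_1=\ip\psi{K_0\psi}$. If $P_0'\ne0$, we set $\xi_0=\psi$ and define functions $\xi_k\perp u_0,\psi$ and constants $\sigma_k,\kappa_k$ by
\begin{equation}\label{e:chain}
A_0\xi_k=K_0\xi_{k-1}-\sigma_ku_0-\kappa_k\psi,\qquad k\ge1 .
\end{equation}
Solvability gives $\kappa_k=\ip\psi{K_0\xi_{k-1}}$, and the condition $\xi_k\perp u_0$ fixes $\sigma_k$. We also put
\begin{equation}\label{e:Gamma}
\Gamma=2\sigma_1-2\int G_2\psi^2\xi_1-2\int F_\rho(u_0^2,\x)\,u_0\psi\,(K_0\psi)^2 .
\end{equation}

\noindent\textbf{Theorem 3} \ Consider a pitchfork point with $q=0$.
\begin{enumerate}
\item[(a)] If $P_0'\ne0$, then $m$ is the least $k$ with $\kappa_k\ne0$. On the smooth branch the $z_j$ are asymptotic to the $m$ roots of
\begin{equation}\label{e:zm}
z^m=R(\mu-\mu_0)/\kappa_m .
\end{equation}
Thus for $m\ge2$ this branch is unstable on both sides, with growth rate of order $|\mu-\mu_0|^{1/(2m)}$. On the bifurcated branches the following hold.
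\begin{itemize}
\item If $m=1$, then, whether or not $P_\pm'$ vanishes,
\begin{equation}\label{e:z1}
z_1=-\frac{2R}{\kappa_1}\,\frac{P'(\mu)}{P_0'}\,(\mu-\mu_0)\,(1+O(a)).
\end{equation}
\item If $m=2$, the ratios $z_j/a$ tend to the roots of $\kappa_2\zeta^2-\Gamma\zeta+SP_\pm'/(3P_0')=0$.
\item If $m\ge3$ and $P_\pm'\ne0$, both branches are unstable.
\end{itemize}
\item[(b)] If $P_0'=0$, then $m\ge2$. Let $M^0$ be the matrix of the form of $K_0$ on the pair $\psi$, $du^0/d\mu|_{\mu_0}$. Then $m=2$ if and only if $M^0$ is invertible. In that case the ratios $z_j/s$ on the smooth branch, and $z_j/a$ on the bifurcated branches, tend respectively to the eigenvalues of
\[
(M^0)^{-1}\begin{pmatrix}R&0\\0&P_0''/2\end{pmatrix}
\qquad\mbox{and}\qquad
(M^0)^{-1}\begin{pmatrix}0&R\\R&0\end{pmatrix},
\]
where $P_0''$ is the second derivative of the power on the smooth branch at $\mu_0$.
\end{enumerate}

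The eigenvalue formulae of \cite[Theorem 3]{Y} are the case $m=1$, $P_\pm'\ne0$.

A classification of patterns is meaningful only if the instabilities come from the bifurcation itself. We call $(u_0,\mu_0)$ \emph{clean} if $u_0$ is stable and every unstable eigenvalue of every sufficiently close solitary wave is among those in Theorem 2(a). This is the setting of \cite[Theorem 4]{Y}.

We label a half-branch $\mathsf S$ or $\mathsf U$ if all its waves near the bifurcation point are stable or unstable, respectively. A \emph{pattern} such as $\pat{SU}{SS}$ lists the smooth branch on the side where it is alone, then the smooth branch on the other side, and then the unordered pair $u^\pm$. There are $2\cdot2\cdot3=12$ conceivable patterns. If $F$ is analytic in $\rho$, uniformly in $\x$, the $z_j$ have Puiseux expansions along each half-branch, so every clean pitchfork has a pattern.

\medskip\noindent\textbf{Theorem 4}
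\begin{enumerate}
\item[(a)] At every pitchfork point with $q=0$, in any dimension, at least one half-branch is unstable. In particular $\pat{SS}{SS}$ is impossible for $N=1$.
\item[(b)] Each of the other eleven patterns occurs at a clean pitchfork point of a GNLS equation with $N=1$.
\item[(c)] The pattern $\pat{SS}{SS}$ occurs at a clean pitchfork point with $N=2$ and $q=1$.
\end{enumerate}
In (b) and (c), $F$ can be taken polynomial in $\rho$, with smooth bounded coefficients.

\medskip
The table shows where the patterns are realized. Its first row is the list in \cite{Y}. Each later row violates an assumption made there, so those patterns require tuning of parameters or extra symmetry.
\[
\begin{array}{l|l|c}
\mbox{bifurcation point}&\mbox{patterns}&\mbox{Example}\\ \hline
q=0,\ \kappa_1P_0'P_\pm'\ne0&\pat{SU}{SS},\ \ \pat{SU}{UU},\ \ \pat{US}{UU},\ \ \pat{US}{SS}&1\\
q=0,\ \kappa_1P_0'\ne0,\ P_\pm'=0&\pat{SU}{SU},\ \ \pat{US}{SU}&1\\
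q=0,\ \kappa_1=0,\ P_0'\ne0&\pat{UU}{SS},\ \ \pat{UU}{SU},\ \ \pat{UU}{UU}&2\\
q=0,\ P_0'=0&\pat{SS}{SU},\ \ \pat{SS}{UU}&3\\
q=1&\pat{SS}{SS}&4
\end{array}
\]

In the first row the pattern depends on the sign of $\kappa_1$, which is computed numerically in \cite{Y} for sign-indefinite waves. The count of Jones and Grillakis \cite{Jo,Gr} makes that computation unnecessary.

\medskip\noindent\textbf{Theorem 5} \ Consider a clean pitchfork point with $q=0$ and $\kappa_1P_0'P_\pm'\ne0$, at which the essential spectrum of $B_0$ is positive. Put $r=P_\pm'/P_0'$ and $\nu=n(A_0)-n(B_0)$. Then $\sgn\kappa_1+\sgn P_0'=2\nu$, and the pattern is
\[
\begin{array}{c|ccc}
&r<0&0<r<1&r>1\\ \hline
\nu\ne0&\pat{SU}{UU}&\pat{SU}{SS}&\pat{US}{UU}\\
\nu=0&\pat{US}{SS}&\pat{US}{UU}&\pat{SU}{SS}
\end{array}
\]
Moreover $\nu\ne0$, so that the power diagram alone decides stability, in each of these cases:
(i) $F_\rho(u_0^2,\x)$ does not change sign;
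(ii) $N=1$ and one of $u_0,\psi$ is even and the other odd;
(iii) $u_0>0$.

\medskip
Case (iii) is contained in \cite[Theorem 5]{Y}. Case (i) covers all purely focusing and purely defocusing media, and case (ii) covers symmetry breaking on the line. Three coexisting stable waves are excluded in all these cases.

\section{Proofs of the main results}

\textbf{Proof of Theorem 2} \ The idea is that the operator $A$, bordered by the constraint $v\perp u$, is the Hessian of $I$ in $(u,\mu)$. The reduction that produces $\Lambda$ therefore also reduces the eigenvalue problem.

The operator in (\ref{e:eig}) at $(u_0,\mu_0)$ is a bounded, relatively compact perturbation of the self-adjoint operator $\left(\begin{smallmatrix}0&B_0\\B_0&0\end{smallmatrix}\right)$. The essential spectrum of the latter is real and omits zero, so its complement is connected. By the analytic Fredholm theorem, the spectrum in that complement consists of isolated eigenvalues of finite multiplicity. This applies in particular to $\omega=0$.

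Consider a nearby solitary wave. Applying $1-\Pi$ to $Bw=\omega v$ gives $(1-\Pi)w=\omega Kv$. For $\omega\ne0$ write $-\omega\Pi w=\sigma u+y$ with $y\in Z$, and let $\Pi_Z$ project onto $Z$. The remaining equations become
\begin{equation}\label{e:sys}
(A-zK)v+\sigma u+y=0,\qquad \ip uv=0,\qquad by+z\Pi_Zv=0 .
\end{equation}
This system makes sense for all small $(a,s)$ and $z$. Introduce
\[
\mathcal A(v,\sigma)=(Av+\sigma u,\ \ip uv),\qquad e_i=\partial_i\big(u(a,s),s\big).
\]
The operator $\mathcal A$ is the Hessian of $I$. Differentiating (\ref{e:LS}) shows that $\mathcal Ae_i$ is orthogonal to $\Ran Q\oplus\{0\}$. It also shows that $\partial_i\partial_ju\in\Ran Q$, which is orthogonal to $I_u$. Hence
\begin{equation}\label{e:Hess}
\ip{e_i}{\mathcal Ae_j}=H_{ij}.
\end{equation}

Write $(v,\sigma)=\sum c_ie_i+(\tilde v,0)$ with $\tilde v\in\Ran Q$. The $Q$-component of the first equation in (\ref{e:sys}) determines $\tilde v$, since $Q(A-zK)Q$ is invertible for small $z$. We pair the first two equations with the $e_i$ and keep the third. This leaves a square system for $(c,y)$, whose matrix $T(z;a,s)$ is smooth, analytic in $z$ and real for real $z$. By (\ref{e:Hess}),
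\[
T(0)=\begin{pmatrix}H&*\\0&b\end{pmatrix}.
\]
When $q=0$ we have $\tilde v=z[Q(A-zK)Q]^{-1}QK\sum c_j\partial_ju$, so $T(z)=H-zM(z)$. We define $E=\det T$.

To count multiplicities, eliminate $(1-\Pi)w$ and $\tilde v$ from (\ref{e:eig}) without rescaling $\Pi w$ or the equations. This gives a matrix analytic in $\omega$, also at $\omega=0$. Eliminating invertible blocks preserves algebraic multiplicities, and for a matrix these are the orders of the zeros of its determinant \cite{GS}. The new matrix is obtained from $T$ by multiplying $q+1$ columns and one row by $-\omega$, and $q$ rows by $-1/\omega$. Here we use the coordinates $\ip{\psi_i}v,\sigma,y$ and the corresponding components of the equations; these coincide with the ones above once the $Q$-component is solved. Its determinant is therefore $\omega^2E(\omega^2)$. So $E(z;0,0)$ has a zero of finite order $m$, and the multiplicity of $\omega=0$ is $2m+2$. Choose $\varrho$ so small that $E(z;0,0)\ne0$ for $0<|z|\le\varrho$. Part (a) follows from Rouch\'e's theorem.

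The power sums $\sum_jz_j^k=(2\pi i)^{-1}\oint_{|z|=\varrho}z^kE_z/E\,dz$ are smooth and real, hence so are the coefficients of $\prod_j(z_j-z)$. By Cauchy's formula,
\begin{equation}\label{e:fac}
E=h(z;a,s)\prod_j(z_j-z)
\end{equation}
with $h$ smooth and nonvanishing. Setting $z=0$ gives (\ref{e:prod}) with $C=1/h(0;a,s)$. The function $E(z;0,0)$, and thus $C(0,0)$, involves only $u_0,A_0,B_0$. If $\Lambda_{aa}$ is invertible, differentiation of (\ref{e:red}) gives $P'/2=\Lambda_{ss}-\Lambda_{sa}\Lambda_{aa}^{-1}\Lambda_{as}$, which equals $\det H/\det\Lambda_{aa}$. This proves (b).

For (c) we may assume $m\ge1$. At a stable wave all $z_j\ge0$, so
\begin{equation}\label{e:amgm}
0\le z_1\cdots z_m\le(z_1+\dots+z_m)^m .
\end{equation}
The sum is smooth in $\tau$, vanishes at $\tau=0$, and is nonnegative at points accumulating from both sides. It is therefore $O(\tau^2)$. So the product is $O(\tau^{2m})$ along a sequence tending to zero. Since it is smooth, its Taylor coefficients of order below $2m$ vanish. Now use (\ref{e:prod}). $\Box$

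\medskip
We will often rescale $z$ and pass to a locally uniform limit, so that the zeros converge by Hurwitz's theorem. A zero that converges to a simple real zero of the limit is itself real, because nonreal zeros occur in conjugate pairs.

\medskip\noindent\textbf{Proof of Theorem 3}

\textbf{(a) Nonzero slope of the smooth branch.} Here $T_{22}=H_{22}-zM_{22}$ does not vanish near the origin, and we set $f=E/T_{22}$. This is the Schur complement of $T_{22}$ in $T$. Hence $f$ is determined, together with $v$ and $\sigma$, by the uniquely solvable system
\begin{equation}\label{e:f}
(A-zK)v+\sigma u=f\psi,\qquad \ip uv=0,\qquad \ip\psi v=1 .
\end{equation}
At $a=s=0$, comparison with (\ref{e:chain}) gives
\[
v=\sum_{k\ge0}z^k\xi_k,\qquad \sigma=\sum_{k\ge1}z^k\sigma_k,\qquad f=-\sum_{k\ge1}z^k\kappa_k .
\]
This identifies $m$. On each branch Theorem 2(b) and (\ref{e:fac}) give
\begin{equation}\label{e:f0}
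f|_{z=0}=\frac{P'(\mu)\Lambda_{aa}}{2\Lambda_{ss}},\qquad
z_1\cdots z_m=\frac{(-1)^{m+1}}{\kappa_m}\,f|_{z=0}\,\big(1+O(|a|+|s|)\big).
\end{equation}
On the smooth branch, therefore, $f=Rs-\kappa_mz^m+O(s^2+|sz|+|z|^{m+1})$. The scaling $z=|s|^{1/m}\zeta$ proves (\ref{e:zm}). At most one root of (\ref{e:zm}) is positive, which gives the instability for $m\ge2$.

On the bifurcated curve, (\ref{e:z1}) follows from (\ref{e:f0}) and (\ref{e:bi}). If $m\ge3$ and $P_\pm'\ne0$, the product of the $z_j$ is of exact order $a^2$, while their sum is $O(a)$. Then (\ref{e:amgm}) fails for all small $a\ne0$.

For $m=2$ we need the variation of $f$ with respect to $(u,A,K)$. Differentiate (\ref{e:f}) at real $z$, pair with $v$, and use the differentiated constraints. This gives
\begin{equation}\label{e:var}
\dot f=\ip v{(\dot A-z\dot K)v}+2\sigma\ip{\dot u}v .
\end{equation}
Along the bifurcated curve at $a=0$ we have $\dot u=\psi$, $\dot A=-G_2\psi$ and $\dot B=-2F_\rho u_0\psi$. Differentiating $BK=1-\Pi$, and using $\Pi\psi=0$ and $(1-\Pi)\dot\Pi(1-\Pi)=0$, we get $\ip\psi{\dot K\psi}=-\ip{K_0\psi}{\dot BK_0\psi}$. So the coefficient of $z$ in (\ref{e:var}) is $\Gamma$. Consequently
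\[
a^{-2}f(a\zeta)\to-\frac{SP_\pm'}{3P_0'}+\Gamma\zeta-\kappa_2\zeta^2 ,
\]
as required.

\textbf{(b) Zero slope of the smooth branch.} Now $H(0,0)=0$, so $E(z;0,0)=z^2\det M(z;0,0)$. By Remark 1 we may take $\phi=du^0/d\mu|_{\mu_0}$. Then $M(0;0,0)=M^0$, which proves the claims about $m$. In these coordinates the smooth branch is tangent to $a=0$, so the cubic part of $\Lambda$ is $\frac12Ra^2s+\frac1{12}P_0''s^3$. Hence
\[
H=\begin{pmatrix}Rs&Ra\\Ra&P_0''s/2\end{pmatrix}+O_2 .
\]
Put $z=s\zeta$ in (\ref{e:E}) on the smooth branch, where $a=O(s^2)$. Put $z=a\zeta$ on the bifurcated curve, where $s=O(a^2)$. The stated limits follow. $\Box$

\medskip\noindent\textbf{Proof of Theorem 4} \ Since $\det H(0,0)=0$, we have $m\ge1$. If $P_0'\ne0$, then $\det H\sim\frac12P_0'Rs$ on the smooth branch, which is not $O(s^2)$. By Theorem 2(c), one half of that branch contains no stable wave near the bifurcation point.

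If $P_0'=0$, then $m\ge2$ by Theorem 3(b), and $P_\pm'=6R^2/S$ by (\ref{e:slopes}). On the bifurcated curve, (\ref{e:bi}) gives $\det H\sim-R^2a^2$, which is not $O(a^4)$. By Theorem 2(c), one of $u^\pm$ is unstable. This proves (a). Parts (b) and (c) are proved by the constructions of Sec.~5. $\Box$

\medskip\noindent\textbf{Proof of Theorem 5} \ Take a nearby wave on the half of the smooth branch where $Rs/\kappa_1>0$. It is stable, by (\ref{e:zm}) and cleanness. We recall the Jones--Grillakis argument for this wave.

For $\lambda\ge0$, the compression of $A+\lambda^2K$ to $u^\perp$ has positive essential spectrum. It is invertible for $\lambda>0$ by stability and (\ref{e:sys}). It is invertible for $\lambda=0$ because $A$ is invertible and $\ip u{A^{-1}u}=-P'/2\ne0$. Its number of negative eigenvalues is therefore independent of $\lambda$. At $\lambda=0$ this number is $n(A)-\frac12(1+\sgn P_0')$, since $u^\perp$ is the $A$-orthogonal complement of $A^{-1}u$. For $2\lambda>\|A-B\|$ it is $n(B)=n(B_0)$, since $|B+\lambda^2K|\ge2\lambda$ on $u^\perp$.

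The number $\Lambda_{aa}$ is the Schur complement of $QAQ$ in $A$, and here it has the sign of $\kappa_1$. So $n(A)=n(A_0)+\frac12(1-\sgn\kappa_1)$. Combining these counts gives $\sgn\kappa_1+\sgn P_0'=2\nu$. In particular $\kappa_1P_0'>0$ exactly when $\nu\ne0$.

On the side with three branches, $Rs$ has the sign of $S$, which is that of $(r-1)P_0'$. There $z_1$ has the sign of $(r-1)\kappa_1P_0'$ on the smooth branch, and of $r(1-r)\kappa_1P_0'$ on $u^\pm$. This gives the table.

In case (i), note that $Wu_0=A_0u_0\ne0$ and $W\psi=-B_0\psi\ne0$. If $W\le0$, then $A_0=B_0+W$ is negative definite on the nonpositive spectral subspace of $B_0$, so $\nu\ge1$. If $W\ge0$, exchanging the roles of $A_0$ and $B_0$ gives $\nu\le-1$. In case (ii), $n(A_0)$ and $n(B_0)$ are the numbers of zeros of $\psi$ and $u_0$, so $\nu$ is odd. In case (iii), $n(B_0)=0$, while $n(A_0)\ge1$ because $\psi\perp u_0$ changes sign. $\Box$

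\section{Analytical examples}

In this section we prove parts (b) and (c) of Theorem 4. We first choose the linear data $u_0,A_0,B_0$, and then the nonlinearity. Spatial dependence has been used in a similar way to prescribe jets of reduced parabolic equations \cite{Pol}.

Let $B_0=-\nabla^2+\mu_0+V$ with $V$ smooth and bounded, let $B_0u_0=0$, and put $\Omega=\{u_0\ne0\}$. Then $u_0$ is a solitary wave for
\begin{equation}\label{e:F}
F(\rho,\x)=-V(\x)+\sum_{j=1}^kF_j(\x)\,(\rho-u_0^2(\x))^j,\qquad F_j\in C_c^\infty(\Omega).
\end{equation}
The derivative $G_j$ equals $j!\,2^ju_0^{j+1}F_j$ plus terms that involve only $V$ and the earlier coefficients. Hence $W,G_2,\dots,G_k$ can be prescribed arbitrarily in $C_c^\infty(\Omega)$.

\medskip\noindent\textbf{Lemma 1} \ Suppose $q=0$, $n(B_0)=1$, and the essential spectrum of $B_0$ is positive. Suppose $\ker A_0$ is spanned by $\psi\perp u_0$, and $\kappa_1\le0$. If $n(A_0)=0$, or if $n(A_0)=1$ and $\ip{u_0}\phi\ge0$, then $(u_0,\mu_0)$ is clean.

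\medskip\noindent\textbf{Proof} \ First, the form of $A_0$ is nonnegative on $u_0^\perp$, as in \cite{We}. Indeed, suppose $v\perp u_0$ and $\ip v{A_0v}<0$. Since $\ip v{A_0\phi}=0$ and $\ip\phi{A_0\phi}\le0$, the form is nonpositive on the plane spanned by $v$ and $\phi$. A nonzero vector of this plane orthogonal to the ground state of $A_0$ must then lie in $\ker A_0$. This is impossible, because $A_0v$ and $A_0\phi=-u_0$ are independent. It follows also that $v\perp u_0$ and $\ip v{A_0v}=0$ force $A_0v$ to be a multiple of $u_0$.

By (\ref{e:sys}), an eigenvalue with $z\ne0$ gives a unit vector $v\perp u$ with
\begin{equation}\label{e:pencil}
Av+\sigma u=zKv,\qquad \ip v{Av}=z\ip v{Kv}.
\end{equation}
At $u_0$ we have $\ip v{A_0v}>0$, since otherwise $K_0v=0$. So $z$ is real. If $z<0$, then $\ip v{K_0v}<0$, and pairing (\ref{e:pencil}) with $\psi$ gives $\ip\psi{K_0v}=0$. The form of $K_0$ is then nonpositive on the plane spanned by $v$ and $\psi$. But it is positive on the vectors of $u_0^\perp$ orthogonal to the ground state of $B_0$. Hence $u_0$ is stable.

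Suppose waves $(u_n,\mu_n)\to(u_0,\mu_0)$ have eigenvalues with $z_n\notin[0,\infty)$ and $|z_n|\ge\varrho$. Real eigenvalues $\lambda_n$ are bounded by $\|A_n-B_n\|$, so infinitely many of them would accumulate at an unstable eigenvalue of $u_0$. We may thus assume that $z_n$ is not real, and then $\ip{v_n}{A_nv_n}=0$. The compression of $A_0$ to $u_0^\perp$ is nonnegative, and zero is an isolated eigenvalue of finite multiplicity. So a subsequence of $v_n$ converges in $L^2$ to a unit vector $v$ in its kernel. By (\ref{e:pencil}), $z_nK_nv_n\to0$ in $H^{-2}$, while $K_nv_n\to K_0v\ne0$. Thus $z_n\to0$, a contradiction. $\Box$

\medskip\noindent\textbf{Lemma 2} \ For $N=1$ there are linear data, with $V$ smooth and bounded and $W\in C_c^\infty(\Omega)$, which satisfy the hypotheses of Lemma 1 and are of each of the following types, where $P_0'=2\ip{u_0}\phi$:
\[
\mbox{I: }\kappa_1<0,\ P_0'<0;\qquad
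\mbox{II: }\kappa_1<0,\ P_0'>0;\qquad
\mbox{III: }\kappa_1=0,\ P_0'>0;\qquad
\mbox{IV: }\kappa_1<0,\ P_0'=0 .
\]

\noindent\textbf{Proof} \ Let $g>0$ be smooth, with $g=e^{-|x|}$ for $|x|\ge1$. Take orthogonal vectors $c,d\in\mathbb R^3$ with nonzero entries. For large $L$ put
\[
u_0=\sum_{j=1}^3c_jg(x-jL),\qquad \tilde\psi=\sum_{j=1}^3d_jg(x-jL)-\epsilon_Lu_0,\qquad \psi=\tilde\psi/\|\tilde\psi\|,
\]
where $\epsilon_L\to0$ is chosen so that $\tilde\psi\perp u_0$. Neither function vanishes on the wells $|x-jL|\le1$, and both solve $y''=y$ elsewhere. Define $\mu_0=1$ and
\[
B_0=-\partial_x^2+u_0''/u_0,\qquad A_0=-\partial_x^2+\psi''/\psi .
\]
These potentials are smooth and equal $1$ off the wells, so $W\in C_c^\infty(\Omega)$. By Sturm's theorem, $n(B_0)$ and $n(A_0)$ are the numbers of sign changes in $c$ and $d$.

Let $J=\int_{-\infty}^xu_0\tilde\psi$ and $w=B_0^{-1}\tilde\psi$. Then $u_0w'-u_0'w=-J$, and so $(Jw/u_0)'=\tilde\psi w-J^2/u_0^2$. Between the wells, $u_0,\tilde\psi,J,w$ extend to entire functions. Let $\mathcal C$ be the real line, indented by unit semicircles around the zeros of $u_0$. Integration gives
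\[
\ip{\tilde\psi}{B_0^{-1}\tilde\psi}=\int_{\mathcal C}J^2u_0^{-2}\,dx .
\]
The wells and the two outer half-lines contribute $O(1)$. Between wells $j$ and $j+1$, put $y=x-(j+\frac12)L$. There $u_0=e^{-L/2}(\alpha e^{-y}+\beta e^y)$, with $\alpha\to c_j$ and $\beta\to c_{j+1}$. The function $J$ is uniformly bounded and tends, for fixed $y$, to $\|g\|^2J_j$, where $J_j=\sum_{i\le j}c_id_i$. The integral of $(\alpha e^{-y}+\beta e^y)^{-2}$ over the whole indented line is $1/(2\alpha\beta)$. Dominated convergence, and the same argument with $u_0$ and $\tilde\psi$ exchanged, give
\[
e^{-L}\ip{\tilde\psi}{B_0^{-1}\tilde\psi}\to\frac{\|g\|^4}2\sum_{j=1}^2\frac{J_j^2}{c_jc_{j+1}},\qquad
e^{-L}P_0'\to-\|g\|^4\sum_{j=1}^2\frac{J_j^2}{d_jd_{j+1}} .
\]
The left sides are continuous in $(c,d)$, and the convergence is locally uniform.

For $c=(1,1,-1)$ and $d=(1,1,2)$ the two sums are $-3$ and $3$. This gives type I, with $n(A_0)=0$. Next take
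\[
c=(1,1,-\theta),\qquad d=(-1,\,1+\eta,\,\eta/\theta),\qquad \theta,\eta>0 .
\]
Then $n(A_0)=n(B_0)=1$, and the two limits have the signs of $\theta-\eta^2$ and $1-\eta\theta$. Fix $L$ large. For $\eta=2$ and $\frac14\le\theta\le1$ we have $\kappa_1<0$, while $P_0'$ changes sign. This gives types II and IV. For $\eta=\frac12$ and $\frac18\le\theta\le1$ we have $P_0'>0$, while $\kappa_1$ changes sign. This gives type III. $\Box$

\medskip\noindent\textbf{Lemma 3} \ Fix linear data from Lemma 2.
\begin{enumerate}
\item[(a)] Given $G_2,\dots,G_{j-1}$, with $j\ge2$, the part of degree $j+1$ in the Taylor series of $\Lambda$ can be prescribed arbitrarily by the choice of $G_j$.
\item[(b)] Suppose $G_2,G_3$ give a pitchfork with $P_0'\ne0$ and $P_\pm'=0$. For any $k\ge1$ and $c\ne0$, the higher $G_j$ can be chosen so that $P'(\mu)=ca^k+O(a^{k+1})$ on the bifurcated curve.
\end{enumerate}

\noindent\textbf{Proof} \ Changing $G_j$ by $\delta G_j$ changes $u(a,s)$ by $O_j$, in directions in which $I$ is stationary. Up to a constant, $\Lambda$ therefore changes by
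\[
-\frac1{(j+1)!}\int\delta G_j\,(a\psi+s\phi)^{j+1}+O_{j+2}.
\]
The ratio $\phi/\psi$ is constant on no interval, since $A_0\phi=-u_0$. So the monomials of degree $j+1$ in $\psi,\phi$ are linearly independent on $\Omega$, and (a) follows.

On the bifurcated curve $\Lambda_{as}=Ra+O(a^2)$. Adding $\gamma a^j+O_{j+1}$ to $\Lambda$, with $j\ge5$, thus changes $s(a)$ by $-j\gamma a^{j-2}/R+O(a^{j-1})$. By (\ref{e:red}) it changes $P$ by $-j\gamma P_0'a^{j-2}/R+O(a^{j-1})$. The coefficients of $a^3,\dots,a^{k+2}$ in $P$ can therefore be prescribed in turn, and those of $a$ and $a^2$ vanish. Dividing $dP/da$ by $ds/da$ gives (b). $\Box$

\medskip
By Lemma 1, the bifurcation points in Examples 1--3 are clean, so stability is decided by the $z_j$.

\medskip\noindent\textbf{Example 1} \ \emph{The smooth branch switches stability.} Take data of type I or II, for which $\nu=-1$ or $\nu=0$ respectively. By Lemma 3(a) we can produce a pitchfork with $R=1$ and any $S\ne0$. Then $r=1+6/(SP_0')$ takes any value other than $1$. Theorem 5 gives $\pat{SU}{SS}$, $\pat{SU}{UU}$, $\pat{US}{UU}$ and $\pat{US}{SS}$.

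Now take $r=0$ and apply Lemma 3(b) with $k=1$. By (\ref{e:z1}), $z_1$ is asymptotic to a nonzero multiple of $a^3$, so exactly one of $u^\pm$ is stable. On the smooth branch, on the side with three waves, $z_1$ has the sign of $-\kappa_1P_0'$. We obtain $\pat{SU}{SU}$ from type I and $\pat{US}{SU}$ from type II.

\medskip\noindent\textbf{Example 2} \ \emph{The smooth branch is unstable on both sides.} Take data of type III. Then $A_0\xi_1=K_0\psi-\sigma_1u_0$ is not a multiple of $u_0$. Hence $\psi,\phi,\xi_1$ are independent. By the first paragraph of the proof of Lemma 1, also $\kappa_2=\ip{\xi_1}{A_0\xi_1}>0$. So $m=2$, and by Theorem 3(a) the smooth branch of any pitchfork with these data is $\mathsf{UU}$.

Since $\psi^3,\psi^2\phi,\psi^2\xi_1$ are independent, we can choose $G_2$ with
\[
\int G_2\psi^3=0,\qquad R=1,\qquad \Gamma=0 .
\]
Choose $G_3$ so that $S=-6/P_0'$, which means $P_\pm'=0$. On the bifurcated curve we then have $f_z|_{z=0}=\Gamma_2a^2+O(a^3)$ for some constant $\Gamma_2$.

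Change $G_3$ by $\delta G_3$ with $\int\delta G_3\psi^4=0$, so that $S$ is preserved. Along the curve, $s,u,B,K$ change by $O(a^3)$, and $A$ changes by $-\frac12a^2\delta G_3\psi^2+O(a^3)$. By (\ref{e:var}), $\Gamma_2$ changes by $-\int\delta G_3\psi^3\xi_1$. We can thus arrange $\Gamma_2=\kappa_2$.

Finally, by Lemma 3(b) and (\ref{e:f0}), we can arrange $f|_{z=0}\sim-\epsilon\kappa_2a^{k+2}$, with $k\in\{3,4\}$ and $\epsilon=\pm1$. Then $a^{-4}f(a^2\zeta)\to\kappa_2\zeta(1-\zeta)$. Together with (\ref{e:f0}), this shows that both zeros are real and
\[
z_1\sim a^2,\qquad z_2\sim\epsilon a^k .
\]
The choices $(k,\epsilon)=(4,1),(3,1),(4,-1)$ give $\pat{UU}{SS}$, $\pat{UU}{SU}$ and $\pat{UU}{UU}$.

\medskip\noindent\textbf{Example 3} \ \emph{The smooth branch is stable on both sides.} Take data of type IV. The plane spanned by $\psi$ and $\phi$ lies in $u_0^\perp$. The form of $K_0$ is indefinite on it, because $\kappa_1<0$ and $n(B_0)=1$. By Remark 1, and a change of sign of $\psi$ if needed, we may assume
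\[
M(0;0,0)=\begin{pmatrix}\kappa_1&\beta\\\beta&0\end{pmatrix},\qquad \beta>0 .
\]
Thus $m=2$ and $C(0,0)=-1/\beta^2$. By Lemma 3(a) we can arrange
\[
\Lambda=\mbox{const}+\tfrac12\|u_0\|^2s+\tfrac12sy^2-\tfrac14y^4+\eta s^2y^2-s^7+O_9,\qquad y=a-\gamma s^2,
\]
with free constants $\gamma,\eta$. This is a pitchfork with $R=1$ and $S=6$. The cubic part is $\frac12sa^2$, so $G_2$ can be fixed before $\gamma$ and $\eta$. By (\ref{e:M}), the first derivatives of $M$ at the origin involve only $G_2$ and the linear data. Hence
\[
M_{22}=\ell_1a+\ell_2s+\ell_3z+O(a^2+s^2+|z|^2),
\]
with $\ell_1,\ell_2,\ell_3$ independent of $\gamma$ and $\eta$.

On the smooth branch $y=O(s^7)$, and so
\[
H_{11}=s+O(s^2),\quad H_{12}=-2\gamma s^2+O(s^3),\quad H_{22}=4\gamma^2s^3+O(s^4),\quad \det H\sim-42s^6 .
\]
From (\ref{e:E}),
\[
s^{-4}E(s^2\zeta)\to4\gamma^2-\ell_2\zeta-(2\gamma+\beta\zeta)^2=-\zeta(\beta^2\zeta+4\beta\gamma+\ell_2).
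\]
Choose $\gamma=-(\beta^2+\ell_2)/(4\beta)$. Using (\ref{e:prod}) as well, we find that both zeros are real and
\[
z_1\sim s^2,\qquad z_2\sim42s^4/\beta^2 .
\]
The smooth branch is therefore stable for both signs of $s$.

On the bifurcated curve $s=a^2+O(a^3)$, and
\[
H_{11}=O(a^2),\qquad H_{12}=a+O(a^2),\qquad H_{22}=2\eta a^2+O(a^3).
\]
Choose $\eta$ so that $\epsilon=2\eta-\ell_1/\beta-\ell_3/\beta^2$ equals $\pm1$. As $a\to0$ with fixed sign,
\[
|a|^{-3}E\big(a/\beta+|a|^{3/2}\zeta\big)\to\epsilon\,\frac{|\kappa_1|}\beta\sgn a-\beta^2\zeta^2 .
\]
For $a<0$ both zeros $z_j$ have negative real part. For $a>0$ they are real and positive if $\epsilon=1$, and nonreal if $\epsilon=-1$. This gives $\pat{SS}{SU}$ and $\pat{SS}{UU}$, and completes the proof of Theorem 4(b).

\medskip\noindent\textbf{Example 4} \ \emph{All branches are stable.} Let $N=2$. The operator $-\partial_x^2-20\,\mathrm{sech}^2x$ has the eigenvalues $-16,-9,-4,-1$. Hence $-\nabla^2+25-20\,\mathrm{sech}^2x_1-20\,\mathrm{sech}^2x_2$ has the spectrum $\{-7,0,5,7,8\}\cup[9,\infty)$, in which $0$ is double and $\pm7$ are simple.

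Add a small nonnegative radial bump supported close to the origin. The double eigenvalue persists by symmetry, and we adjust $\mu_0$ to keep it at zero. Of the four eigenfunctions for $-7,0,7$, only the ground state is nonzero at the origin. By first-order perturbation theory, the eigenvalues near $\pm7$ are therefore no longer opposite. We obtain an operator $B_0$ whose spectrum meets that of $-B_0$ only at zero. Its kernel is spanned by unit vectors $u_0$ and $\chi(x_1,x_2)=u_0(x_2,x_1)$. Here $u_0$ is odd in $x_1$ and even in $x_2$. As the ground state of a half-plane, it vanishes only on $x_1=0$.

From now on parity refers to $x_2$, and all coefficients in (\ref{e:F}) are even. Take even $W_1,W_2\in C_c^\infty(\Omega)$ with
\[
\int W_1u_0^2=1,\qquad \int W_1\chi^2=0,\qquad \int W_2\chi^2=1 .
\]
For small $\epsilon>0$ the implicit function theorem gives $W=\epsilon W_1+O(\epsilon^2)W_2$ such that the lowest odd eigenvalue of $A_0=B_0+W$ is zero. Its eigenfunction $\psi$ vanishes only on $x_2=0$. The small even eigenvalue is $\epsilon+O(\epsilon^2)$. Thus $p=q=1$, $\phi=-u_0/\epsilon+O(1)$ in $L^2$, and $P_0'\ne0$. By parity, $\ip{u_0}\psi=\int G_2\psi^3=0$.

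We check that this point is clean. At $u_0$ and all sufficiently close waves, $A$ and $B$ differ from $B_0$ by $O(\epsilon)$ in norm. Then (\ref{e:eig}) gives
\[
\|(B_0\mp\omega)(v\pm w)\|\le O(\epsilon)(\|v\|+\|w\|).
\]
If $\omega$ is not real, the identity $\ip v{Av}+\ip w{Bw}=2\omega\,\mathrm{Re}\ip vw$ forces $\|v+w\|=\|v-w\|$. So $\omega$ is within $O(\epsilon)$ of the spectra of both $B_0$ and $-B_0$, and hence $\omega=O(\epsilon)$. The total multiplicity in a fixed small disc is four, as it is for $A=B=B_0$. Since $E(0;0,0)=0$, we conclude that $m=1$ and that these four eigenvalues are those of Theorem 2(a). The point is therefore clean.

The scalar $b(a,s)$ is even in $a$, so $b=b_1s+b_2a^2+O(s^2+a^4)$. As a function of $(u,B)$, its differential at $(u_0,B_0)$ is $\ip\chi{\dot B\chi}$. Hence
\[
b_1=1+\int W\phi\chi^2/u_0=1+O(\epsilon).
\]
We fix $\epsilon$ so small that $b_1>0$.

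Changing $G_2$ by $\delta G_2$ changes $u(a,0)$ by $\frac12a^2A_0^{-1}(\delta G_2\psi^2)+O(a^3)$. It changes $F$ by $\delta G_2(u-u_0)^2/(2u_0)$ to leading order. Therefore
\[
\delta b_2=\frac12\int\delta G_2\,\psi^2\Big[A_0^{-1}\Big(\frac{W\chi^2}{u_0}\Big)-\frac{\chi^2}{u_0}\Big],\qquad
\delta R=-\int\delta G_2\,\psi^2\phi .
\]
The first weight is unbounded near $x_1=0$, while the second is bounded and not identically zero. The two functionals are thus independent. We choose $G_2$ so that $b_2=0$ and $R=\pm1$, with the sign that makes $c_0=C(0,0)P_0'Rb_1$ positive. We choose $G_3$ so that $S=-3/P_0'$, which gives $P_\pm'=-P_0'$. By Theorem 2(b), (\ref{e:sm}) and (\ref{e:bi}), the single real zero satisfies
\[
z_1\sim\tfrac12c_0s^2\quad\mbox{on }u^0,\qquad z_1\sim c_0s^2\quad\mbox{on }u^\pm .
\]
All four half-branches are stable. This proves Theorem 4(c).

\section{Summary}

We have reduced the small eigenvalues near any bifurcation of real solitary waves of (\ref{e:U}), off the essential spectrum, to the zeros of a finite determinant built on the Hessian of the reduced action. At a pitchfork this gives eigenvalue formulae that remain valid when the Krein quantity or a power slope vanishes. It also shows that some branch must be unstable whenever $L_0$ has a simple kernel. This is the only restriction: the other eleven patterns all occur on the line, and the twelfth occurs in the plane when that kernel is double. At a nondegenerate pitchfork in the semi-infinite gap, the power diagram decides the pattern for every purely focusing or defocusing nonlinearity, whether or not the waves change sign. The nonlinear stability of the linearly stable waves constructed here is not addressed.

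\begin{thebibliography}{99}\small
\bibitem{JW} R. K. Jackson and M. I. Weinstein, J. Stat. Phys. 116 (2004), 881--905.
\bibitem{KKSW} E. Kirr, P. G. Kevrekidis, E. Shlizerman and M. I. Weinstein, SIAM J. Math. Anal. 40 (2008), 566--604.
\bibitem{Sac} A. Sacchetti, Phys. Rev. Lett. 103 (2009), 194101.
\bibitem{KKP} E. Kirr, P. G. Kevrekidis and D. E. Pelinovsky, Comm. Math. Phys. 308 (2011), 795--844.
\bibitem{PP} D. E. Pelinovsky and T. V. Phan, J. Differential Equations 253 (2012), 2796--2824.
\bibitem{Yc} J. Yang, Classification of solitary wave bifurcations in generalized nonlinear Schr\"odinger equations, Stud. Appl. Math. 129 (2012), 133--162.
\bibitem{Y} J. Yang, Stability analysis for pitchfork bifurcations of solitary waves in generalized nonlinear Schr\"odinger equations, Physica D 244 (2013), 50--67. References are to the April 2012 version, arXiv:1204.2592.
\bibitem{Yt} J. Yang, Stability switching at transcritical bifurcations of solitary waves in generalized nonlinear Schr\"odinger equations, arXiv:1211.0062.
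\bibitem{KN} E. Kirr and V. Natarajan, The global bifurcation picture for ground states in nonlinear Schr\"odinger equations, arXiv:1811.05716.
\bibitem{Yam} Y. Yamazaki, Stability of line standing waves near the bifurcation point for nonlinear Schr\"odinger equations, Kodai Math. J. 38 (2015), 65--96.
\bibitem{KST} H. Kikuchi, B. Shakarov and K. Tomioka, Transverse instability and bifurcation analysis of the line soliton for the NLS equation on a fractured strip, arXiv:2608.09553.
\bibitem{HP} J. Hornick and D. E. Pelinovsky, Bifurcations of solitary waves in a coupled system of long and short waves, arXiv:2603.28531.
\bibitem{Ypt} J. Yang, Symmetry breaking with opposite stability between bifurcated asymmetric solitons in parity-time-symmetric potentials, Opt. Lett. 44 (2019), 2641--2644.
\bibitem{CoP} A. Comech and D. Pelinovsky, Comm. Pure Appl. Math. 56 (2003), 1565--1607.
\bibitem{VP} V. Vougalter and D. Pelinovsky, Eigenvalues of zero energy in the linearized NLS problem, J. Math. Phys. 47 (2006), 062701.
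\bibitem{Gr} M. Grillakis, Comm. Pure Appl. Math. 41 (1988), 747--774.
\bibitem{Jo} C. K. R. T. Jones, Ergodic Theory Dynam. Systems 8$^*$ (1988), 119--138.
\bibitem{ChP} M. Chugunova and D. Pelinovsky, Count of eigenvalues in the generalized eigenvalue problem, J. Math. Phys. 51 (2010), 052901.
\bibitem{CCLM} G. Cox, M. Curran, Y. Latushkin and R. Marangell, Hamiltonian spectral flows, the Maslov index, and the stability of standing waves in the nonlinear Schr\"odinger equation, arXiv:2211.04731.
\bibitem{KPS} T. Kapitula, R. Parker and B. Sandstede, A reformulated Krein matrix for star-even polynomial operators with applications, arXiv:1909.06411.
\bibitem{GSS} M. Grillakis, J. Shatah and W. Strauss, J. Funct. Anal. 74 (1987), 160--197.
\bibitem{GS} I. C. Gohberg and E. I. Sigal, Math. USSR Sb. 13 (1971), 603--625.
\bibitem{Pol} P. Pol\'a\v cik, Realization of any finite jet in a scalar semilinear parabolic equation on the ball in $\mathbb R^3$, Ann. Scuola Norm. Sup. Pisa 18 (1991), 83--102.
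\bibitem{We} M. I. Weinstein, SIAM J. Math. Anal. 16 (1985), 472--491.
\end{thebibliography}

\end{document}
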